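\documentclass[preprint]{elsarticle}
\usepackage{amsmath,amsthm,amssymb}

\theoremstyle{plain}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{proposition}[theorem]{Proposition}
\theoremstyle{definition}
\newtheorem{remark}[theorem]{Remark}
\numberwithin{equation}{section}

\renewcommand{\Im}{\operatorname{Im}}
\renewcommand{\Re}{\operatorname{Re}}
\DeclareMathOperator{\SL}{SL}
\DeclareMathOperator{\GL}{GL}
\DeclareMathOperator{\Sym}{Sym}
\DeclareMathOperator{\E}{\mathbb{E}}

\begin{document}

\begin{frontmatter}
\title{Sign Changes of Coefficients of $L$-functions at and beyond the Square-Root Barrier}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
We give two criteria for sign changes of multiplicative sequences in every interval $(X,X+X^r]$. In contrast with the criteria of Hulse, Kuan, Lowry-Duda, and Walker, the exponent does not grow with the degree of the associated $L$-function.
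The first criterion allows $r<\frac12$. For every symmetric power of a non-CM holomorphic newform with trivial nebentypus it gives any $r>\frac{27}{55}$, and for even powers any $r>\frac5{11}$.
The second gives any $r>\frac12$ for real and imaginary parts of coefficients on $\GL(m)$ under the Ramanujan-Petersson conjecture alone, and unconditionally for self-dual forms on $\GL(3)$.
\end{abstract}
\end{frontmatter}

\section{Introduction}

Consider an $L$-function
\[
L(s)=\sum_{n\geq1}\frac{a(n)}{n^s}
\]
with an Euler product of degree $m$. We ask for which $r$ the coefficients, or their real and imaginary parts, change sign in $(X,X+X^r]$ for every large $X$. By a sign change we always mean one strictly positive and one strictly negative term.

Meher and Murty~\cite{MM} gave a criterion for real sequences in terms of their first two moments. For self-dual cusp forms on $\GL(m)$ satisfying the Ramanujan-Petersson conjecture, it yields $r>\frac{m^2-1}{m^2+1}$~\cite{MM2}. Hulse, Kuan, Lowry-Duda, and Walker~\cite{HKLW} extended the criterion to complex sequences, obtaining the exponents $\frac35$ on $\GL(2)$ and $\frac{21}{23}+\epsilon$ on $\GL(3)$. They noted that the Ramanujan-Petersson conjecture and the Generalized Lindel\"of Hypothesis together would give $r>\frac12$ for all $m$.

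A different approach uses the functional equation directly. In this way Lau and Wu~\cite{LW} reached intervals of length $O(X^{1/2})$ for holomorphic newforms, and Lau, Liu, and Wu~\cite{LLW} reached $O(X^{1-1/m})$ for self-dual forms on $\GL(m)$. For $m\geq3$ this appears to be the best unconditional result in the literature that holds for every interval. Recently J\"a\"asaari~\cite{J} counted coefficients of each sign for self-dual forms. His results for all intervals reach length $X^{1/2+\epsilon}$, again under both conjectures. Finally, Matom\"aki and Radziwi\l\l~\cite[Corollary 5]{MR} obtained length $O(X^{1/2})$ for real \emph{completely} multiplicative functions that take a negative value and are nonzero on a positive proportion of the integers.

In Section~\ref{sec:criteria} we prove two criteria in which multiplicativity and a nonvanishing condition replace the moment hypotheses of~\cite{HKLW}. The first, Theorem~\ref{thm:main}, passes below the exponent $\frac12$ by exploiting the \emph{failure} of complete multiplicativity. We construct a $3\times3$ integer matrix for which all six monomials of the determinant lie in $(X,X+X^r]$. The three even monomials have the same product as the three odd ones. If $a(p)\ne0$ and $a(p^2)<0$, then placing the prime $p$ in two suitable entries forces the six coefficients to have a negative product. The second criterion, Theorem~\ref{thm:sector}, needs much less nonvanishing. It says that a sector of the complex plane which contains one coefficient contains a coefficient from every interval $(X,X+X^{1/2+\epsilon}]$ with $X$ large.

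In Section~\ref{sec:glm} we use the second criterion to remove the Lindel\"of Hypothesis from the conditional statement in~\cite{HKLW}, for every $m$ and without self-duality. For self-dual forms on $\GL(3)$ the exponent $\frac12+\epsilon$ is unconditional. We also extend the bound of~\cite{LLW} to complex coefficients, which replaces $\frac{21}{23}$ by $\frac23$ for all Hecke cusp forms on $\SL_3(\mathbb Z)$.

In Section~\ref{sec:sym} we apply the first criterion. For the coefficients of $L(s,\Sym^jf)$, with $f$ a non-CM holomorphic newform of trivial nebentypus, the exponent $1-\frac1{j+1}$ is replaced unconditionally by
\[
\tfrac{27}{55}+\epsilon\quad\text{for all }j,\qquad\qquad \tfrac5{11}+\epsilon\quad\text{for even }j.
\]
These intervals are shorter than those obtained from the Lindel\"of Hypothesis in~\cite{HKLW,J}. No analytic continuation is needed, so we can treat abelian varieties as well. Two estimates are deferred to Section~\ref{sec:bounds}.

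One expects every $r>0$ to be admissible in these applications, and we do not prove this. Our criteria also do not cover non-multiplicative sequences, such as partial sums or coefficients of half-integral weight forms.

\section{Criteria for Sign Changes of Multiplicative Sequences}\label{sec:criteria}

As in~\cite{HKLW}, a wedge is a set $\{\rho e^{i\theta}:\rho>0,\ \theta_1\le\theta\le\theta_2\}$, and we call $\theta_2-\theta_1$ its angle. We write $e(\theta)=e^{2\pi i\theta}$, and $\|\theta\|$ for the distance from $\theta$ to $\mathbb Z$. Arguments of complex numbers lie in $(-\pi,\pi]$.

\begin{theorem}\label{thm:main}
Let $\{a(n)\}_{n\in\mathbb N}$ be a multiplicative sequence of complex numbers, and let $d_1,d_2$ be odd positive integers, not necessarily coprime. Suppose that
\begin{enumerate}
\item $\sum_{p\,:\,a(p)=0}1/p<\infty$,
\item $a(d_1)a(d_2)a(d_1d_2)\neq0$.
\end{enumerate}
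Put $\omega=a(d_1d_2)/(a(d_1)a(d_2))$ and let $r>\frac{27}{55}$. Then for all large $X$ there are $n_1,\dots,n_6\in(X,X+X^r]$ with
\begin{equation}\label{eq:six}
a(n_1)a(n_2)a(n_3)=\omega\,a(n_4)a(n_5)a(n_6)\neq0.
\end{equation}
In particular, the nonzero terms from this interval lie in no wedge of angle less than $\frac13|\arg\omega|$. If the sequence is real and $\omega<0$, it changes sign in the interval.

If moreover $a(n)\neq0$ for all $n$ coprime to some fixed integer, then the same conclusions hold for every $r>\frac5{11}$.
\end{theorem}

\begin{remark}
For a real sequence satisfying (1), a single odd prime with $a(p)\neq0$ and $a(p^2)<0$ gives the sign change. Completely multiplicative sequences have $\omega=1$, so nothing follows for the Liouville function.

The theorem for every $r>0$ would contain Erd\H os's conjecture on gaps between $\mathcal B$-free numbers in the case where $\mathcal B$ consists of primes. For that problem see~\cite{KRW}, where the exponent $\frac7{17}+\epsilon$ is obtained. Multiplicative relations among the integers of a short interval were studied, for other purposes, by Erd\H os and Turk~\cite{ET}.
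\end{remark}

We first describe the matrices used in the proof. Given $1\le D\le K\le X^{1/11}$, put
\[
U=(X/K)^{1/2},\qquad R=U/K,\qquad H=DU,\qquad M=H/K^3.
\]
A \emph{progression} is a vector $(z_1,z_2,z_3)\in\mathbb Z^3$ with $z_1+z_3=2z_2$. It is determined by any two of its entries. A \emph{base} is a progression $\mathbf c$ whose entries are pairwise coprime and lie in $(K,2K]$. For each base fix a progression $\mathbf b$ with $c_1b_2-c_2b_1=1$, so that $\mathbf c,\mathbf b$ form a $\mathbb Z$-basis of the progressions. Put
\[
\xi=b_1/c_1,\qquad \Pi=c_1c_2c_3,\qquad Y=X/\Pi\asymp R^2.
\]
A \emph{configuration} is a matrix with rows
\[
\mathbf c,\qquad \mathbf u=\alpha\mathbf c+h\mathbf b,\qquad \mathbf v=\beta\mathbf c+k\mathbf b,
\]
where $\mathbf c$ is a base, $\alpha,\beta,h,k\in\mathbb Z$, $1\le h,k\le D$, and the numbers $x=\alpha+h\xi$ and $y=\beta+k\xi$ satisfy
\begin{equation}\label{eq:hyp}
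\sqrt Y<x\le2\sqrt Y,\qquad Y<xy\le Y+M.
\end{equation}
For $\{i,j,l\}=\{1,2,3\}$ we write $n_{ijl}=c_iu_jv_l$.

If $d_1\mid u_1$ and $d_2\mid v_3$, the \emph{reduced matrix} is obtained by dividing these two entries by $d_1$ and $d_2$. We then call the configuration \emph{good} if the entries of the reduced matrix are coprime to $d_1d_2$, if $a$ vanishes at none of them, and if any two of them lying in different rows and different columns are coprime.

\begin{lemma}\label{lem:config}
In every configuration we have $u_j,v_j\asymp U$ and
\begin{equation}\label{eq:close}
0\le \frac{u_j}{c_j}-x\le\frac{2D}{K^2},\qquad 0\le\frac{v_j}{c_j}-y\le\frac{2D}{K^2},\qquad X<n_{ijl}\le X+O(H).
\end{equation}
In a good configuration the six numbers $n_{ijl}$, suitably ordered, satisfy~\eqref{eq:six}.
\end{lemma}

\begin{proof}
The numbers $b_j/c_j-\xi$ are $0$, $1/(c_1c_2)$ and $2/(c_1c_3)$, which gives the first two inequalities. Since $x,y\asymp R$, we get $u_j,v_j\asymp U$ and
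\[
\Pi xy\le n_{ijl}\le\Pi xy+O(KRD).
\]
Now use~\eqref{eq:hyp}, $KRD=H$ and $\Pi M\ll H$.

In a good configuration, let $\Theta\neq0$ be the product of the values of $a$ at the nine reduced entries. The monomials $n_{213},n_{132},n_{321}$ use each entry once, and $u_1,v_3$ both occur in $n_{213}$. The monomials $n_{123},n_{231},n_{312}$ also use each entry once, but $u_1,v_3$ occur in different ones. Hence
\begin{align*}
a(n_{213})a(n_{132})a(n_{321})&=a(d_1d_2)\Theta,\\
a(n_{123})a(n_{231})a(n_{312})&=a(d_1)a(d_2)\Theta.\qedhere
\end{align*}
\end{proof}

To count configurations we use van der Corput's estimates. If $F$ is real and $|F''|\asymp\Delta$ on an interval of length $O(N)$, where $N\geq1$, then the sums over that interval satisfy
\begin{equation}\label{eq:vdc}
\begin{split}
\sum_ne(F(n))&\ll N\Delta^{1/2}+\Delta^{-1/2},\\
\sum_n\big(\{F(n)\}-\tfrac12\big)&\ll N\Delta^{1/3}+\Delta^{-1/2}.
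\end{split}
\end{equation}
The first is~\cite[Theorem 2.2]{GK}, and the second follows from it by the Erd\H os-Tur\'an inequality.

\begin{lemma}\label{lem:lattice}
Fix $\mathbf c,h,k$, and let $1\le q_1,q_2\le R$. The number of solutions of~\eqref{eq:hyp} with $\alpha$ in a given class modulo $q_1$ and $\beta$ in a given class modulo $q_2$ is
\[
\ll\frac M{q_1q_2}+\Big(\frac{R^2}{q_1q_2}\Big)^{1/3}.
\]
If $q_1=q_2$, it equals $q_1^{-2}M\log2+O(R^{2/3})$.
\end{lemma}

\begin{proof}
Suppose that $q_2\le q_1$, and write $x=x_0+q_1n$ and $y\in y_0+q_2\mathbb Z$. For each $x$, the number of $y$ is $M/(q_2x)$ plus a difference of two fractional parts $\{F(n)\}$, where $F(n)=(Y'/x-y_0)/q_2$ and $Y'\in\{Y,Y+M\}$. As $M\le R$, the main terms sum to $M\log2/(q_1q_2)+O(1)$. By~\eqref{eq:vdc} with $N=R/q_1$ and $\Delta=q_1^2/(q_2R)$, the fractional parts contribute
\[
\ll(R^2/q_1q_2)^{1/3}+(R/q_1)^{1/2}\ll(R^2/q_1q_2)^{1/3}.
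\]
If $q_1<q_2$, cover the range $\frac12\sqrt Y<y\le2\sqrt Y$ by two dyadic intervals and interchange $x$ and $y$.
\end{proof}

The entries of $\mathbf u$ and $\mathbf v$ may have prime factors too large for Lemma~\ref{lem:lattice} to detect. To avoid large primes with $a(p)=0$, we show that no entry concentrates on a set of small density. For this we fix $0<\epsilon<10^{-3}$ and take
\begin{equation}\label{eq:param}
K=X^{3/55},\qquad D=X^{1/55+\epsilon},
\end{equation}
so that $U=X^{26/55}$, $R=X^{23/55}$, $H=X^{27/55+\epsilon}$ and $M=X^{18/55+\epsilon}$. The following is proved in Section~\ref{sec:bounds}.

\begin{proposition}\label{prop:second}
Assume~\eqref{eq:param}. Let $\mathcal C$ be a set of at least $K^2X^{-\epsilon}$ bases, and put $Z=|\mathcal C|D^2M$. Fix one of the six positions in the rows $\mathbf u,\mathbf v$, and let $\nu(z)$ count the configurations with base in $\mathcal C$ and entry $z$ in that position. Then
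\[
\sum_z\nu(z)^2\ll_\epsilon Z^2/U.
\]
\end{proposition}

\begin{proof}[Proof of Theorem~\ref{thm:main}]
By Lemma~\ref{lem:config}, it is enough to find one good configuration with $H=X^{27/55+\epsilon}$, or with $H=X^{5/11+\epsilon}$ under the additional hypothesis. Let $w>100d_1d_2$ be a large constant, and put $W=\prod_{p\le w}p$ and $q=d_1d_2W$. For $p\le w$ let $p^{e_1}\,\|\,d_1$ and $p^{e_2}\,\|\,d_2$, and consider the congruences
\begin{equation}\label{eq:local}
\mathbf u\equiv(p^{e_1},1,2-p^{e_1}),\qquad \mathbf v\equiv(2-p^{e_2},1,p^{e_2})\pmod{p^{e_1+e_2+1}}.
\end{equation}
Since $d_1d_2$ is odd, they imply that $p^{e_1}\,\|\,u_1$, that $p^{e_2}\,\|\,v_3$, and that $p$ divides no other entry of $\mathbf u$ or $\mathbf v$.

\medskip\noindent\emph{The exponent $\frac5{11}$.}
Take $w$ so large that $a(n)\ne0$ whenever $(n,W)=1$. Let $K=X^{1/11}$ and $D=X^\epsilon$, so that $H=X^{5/11+\epsilon}$ and $M=R^{1/2}X^\epsilon$. Choose a base $(c,c+q,c+2q)$ with $c\equiv1\pmod q$. Choose $1\le h,k\le q$ and classes for $\alpha,\beta$ modulo $q$ so that~\eqref{eq:local} holds for all $p\le w$.

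We solve~\eqref{eq:hyp} with a difference of two squares, a familiar device (compare~\cite{FL}). Pick $\alpha,\beta$ in their classes with $q\le x+y-2\sqrt Y<2q$. Replacing them by $\alpha+qt$ and $\beta-qt$ leaves $x+y$ fixed. Since $4xy=(x+y)^2-(x-y)^2$ and $(x+y)^2-4Y\asymp R$, condition~\eqref{eq:hyp} holds for $\gg M/\sqrt R=X^\epsilon$ consecutive integers $t$.

For $j\ne l$ the positive integer $c_lu_j+c_jv_l$ does not depend on $t$. Suppose that a prime $p>w$ divides two entries in different rows and columns. Then $p$ divides the fixed integer
\[
\Pi\prod_{j\neq l}(c_lu_j+c_jv_l)\le X^{O(1)}.
\]
As $p$ divides at most one entry of $\mathbf c$, each of the $18$ pairs of positions excludes at most one class of $t$ modulo $p$. There are $o(\log X)$ such primes, so inclusion-exclusion leaves at least $X^{\epsilon-o(1)}-X^{o(1)}$ values of $t$. Each of them gives a good configuration.

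\medskip\noindent\emph{The exponent $\frac{27}{55}$.}
Assume~\eqref{eq:param}. Let $\mathcal B=\{p:a(p)=0\}$ and $\sigma(w)=\sum_{p\in\mathcal B,\,p>w}1/p$. From here on implied constants are independent of $w$, and $o(1)$ refers to $X\to\infty$ with $w$ fixed.

\smallskip\noindent\emph{Step 1: the bases.}
Let $\mathcal C$ consist of the bases $\mathbf c\equiv(1,1,1)\pmod W$ for which $\Pi$ is squarefree, has no prime factor in $\mathcal B$, and satisfies $\sum_{p\mid\Pi}1/p\le w^{-1/2}$. There are $\asymp(K/W)^2$ progressions congruent to $(1,1,1)$ with entries in $(K,2K]$. For $w<p\le2K$, the proportion of these with $p\mid\Pi$ is $O(1/p+W/K)$, and the proportion with $p^2\mid\Pi$ is $O(1/p^2+W/K)$. Summing over $p$, and using Markov's inequality for the last condition, we find that the proportion outside $\mathcal C$ is $O(\sigma(w)+w^{-1/2})+o(1)$. Thus $|\mathcal C|\gg(K/W)^2$, and Proposition~\ref{prop:second} applies. We consider only configurations with base in $\mathcal C$.

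\smallskip\noindent\emph{Step 2: small primes.}
Let $E=u_1u_2u_3v_1v_2v_3$. For $p\le w$ we require
\[
\begin{cases}
p^{e_1}\mid u_1,\quad p^{e_2}\mid v_3,\quad p^{e_1+e_2+1}\nmid E&\text{if }p\mid d_1d_2\text{ or }p\in\mathcal B,\\
p^2\nmid E&\text{otherwise.}
\end{cases}
\]
By~\eqref{eq:local}, each requirement has positive density among pairs of progressions. For $p\nmid2d_1d_2$ the density is at least $1-6/p$ in the first case and at least $1-21/p^2$ in the second. By hypothesis (1), the product of the densities is at least some $\delta>0$ independent of $w$.

The requirements depend only on $(\alpha,h,\beta,k)$ modulo $q^2$. Since $D\to\infty$ and $R^{2/3}=o(M)$, Lemma~\ref{lem:lattice} shows that they hold for at least $(\delta\log2+o(1))Z$ configurations.

\smallskip\noindent\emph{Step 3: square factors.}
Fix $\mathbf c,h,k$ and a monomial $n_{ijl}=c_iu_jv_l$. We count the $(\alpha,\beta)$ for which $p^2\mid n_{ijl}$ for some $p>w$.

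Suppose first that $p\mid\Pi$. If $p\mid c_i$, then $p\mid u_jv_l$. If $p\mid c_j$, then $p\mid v_l$ or $p^2\mid u_j$, and similarly if $p\mid c_l$. As $\Pi$ is squarefree, each possibility confines $\alpha$ or $\beta$ to one class modulo $p$. By Lemma~\ref{lem:lattice}, these primes contribute
\[
\ll\sum_{p\mid\Pi}\Big(\frac Mp+R^{2/3}\Big)\le(w^{-1/2}+o(1))M.
\]

Next let $P=X^{7/55}$, and suppose that $p\nmid\Pi$ and $p\le P$. Then $(\alpha,\beta)$ lies in a single pair of classes to the moduli $(p^2,1)$, $(p,p)$ or $(1,p^2)$. These primes contribute
\[
\ll M/w+R^{2/3}P^{1/3}=(w^{-1}+o(1))M,
\]
since $R^{2/3}P^{1/3}=X^{53/165}$ and $M>X^{54/165}$.

Finally suppose that $p>P$. The integer $u_jv_l\asymp U^2$ lies in an interval of length $O(H/K)$, where $H/K\le U$, and it has the form $p^2s$. The primes $p\le U^{2/3}$ account for $O(H/(KP)+U^{2/3})$ such integers. For larger $p$ we have $s\ll U^{2/3}$, and each $s$ allows $O(1)$ primes. By the divisor bound, the number of $(\alpha,\beta)$ is
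\[
\ll X^{o(1)}\big(MX^{-1/55}+X^{52/165}\big)=o(M).
\]
Altogether this step discards $O((w^{-1/2}+o(1))Z)$ configurations.

\smallskip\noindent\emph{Step 4: large primes of $\mathcal B$.}
Only $O(\sigma(w)U)$ integers $z\asymp U$ have a prime factor $p>w$ in $\mathcal B$. By Cauchy-Schwarz and Proposition~\ref{prop:second}, the number of configurations with such an entry in $\mathbf u$ or $\mathbf v$ is $O(\sigma(w)^{1/2}Z)$.

\smallskip
Taking first $w$ and then $X$ large, we see that some configuration from Step~2 survives Steps~3 and~4. The six monomials of its reduced matrix are squarefree, coprime to $d_1d_2$, and free of primes of $\mathcal B$. It is therefore good.
\end{proof}

For a general automorphic $L$-function, hypothesis (1) of Theorem~\ref{thm:main} is unknown, and it can fail. For complex coefficients one also wants to escape half-planes, and not only narrow wedges. The second criterion addresses both points with exponent $\frac12+\epsilon$. A \emph{sector} is an open subset of $\mathbb C\setminus\{0\}$ stable under multiplication by positive reals. Densities of sets of primes are relative to the set of all primes.

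\begin{theorem}\label{thm:sector}
Let $\{a(n)\}_{n\in\mathbb N}$ be a multiplicative sequence of complex numbers, and suppose that $a(p)\ne0$ for all $p$ in a set $\mathcal P$ of primes of positive lower density. Suppose also that one of the following holds:
\begin{enumerate}
\item the sequence is real;
\item there are positive integers $m,k_0,C$ such that, for all $p\in\mathcal P$,
\[
\sum_{k\geq0}a(p^k)z^k=\prod_{j=1}^m(1-\alpha_{j,p}z)^{-1},
\]
where $C^{-1}\le|\alpha_{j,p}|\le C$ and $(\alpha_{1,p}\cdots\alpha_{m,p})^{k_0}\in\mathbb R$.
\end{enumerate}
Let $r>\frac12$, and let $\mathcal S$ be a sector containing at least one term of the sequence. Then for all large $X$ there is an $n\in(X,X+X^r]$ with $a(n)\in\mathcal S$.
\end{theorem}

\begin{remark}
The condition on $\mathcal S$ is clearly necessary. The sequence $a(n)=n^{i}$ shows that the condition on $\alpha_{1,p}\cdots\alpha_{m,p}$ cannot be dropped. For real sequences the theorem is close in method to~\cite{MR,MR2}. The difficulty for complex sequences is that the phase of $a(n)$ might imitate $n^{it}$, with $t$ depending on $X$ and nearly as large as $X^{1/2}$. The next lemma deals with this using only the Euler factors.
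\end{remark}

Put $g(n)=a(n)/|a(n)|$ when $a(n)\ne0$, and $g(n)=0$ otherwise. Let $\psi$ be completely multiplicative with $|\psi|=1$. We define $\mathcal G(\psi)$ as the set of limits of $g(n)\psi(n)$ along sequences of $n$ with $a(n)\neq0$ and least prime factor tending to infinity. This set is nonempty and closed. It is also closed under multiplication, since the approximating integers can be chosen coprime. It is therefore either the whole unit circle or a finite group.

\begin{lemma}\label{lem:dichotomy}
Under the hypotheses of Theorem~\ref{thm:sector}, at least one of the following holds.
\begin{enumerate}
\item[(I)] For each $\eta>0$ there is a $B$ such that, for every real $\tau$, every point of the unit circle is within $\eta$ of some $g(b)b^{i\tau}$ with $b\le B$.
\item[(II)] $\sum_{p\in\mathcal P}|g(p)^\ell-1|<\infty$ for some integer $\ell\geq1$.
\end{enumerate}
\end{lemma}

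\begin{proof}
Real sequences satisfy (II) with $\ell=2$, so assume hypothesis (2). Suppose that $\mathcal G(\psi)$ is the whole circle for every $\psi$. For each $\psi$, finitely many values $g(b)\psi(b)$ are then $\frac\eta2$-dense, and the same $b$ give an $\eta$-dense set for all nearby $\psi$. The group of all $\psi$ is compact under pointwise convergence, so (I) follows.

Otherwise some $\mathcal G(\psi)$ has finite order $\ell$. Then there is a $y$ such that $|\arg((g\psi)(n)^\ell)|\le\frac\pi4$ whenever $a(n)\ne0$ and $n$ has no prime factor up to $y$. For $p\in\mathcal P$ with $p>y$, let $\theta_p$ be an argument of largest absolute value among the nonzero $(g\psi)(p^k)^\ell$ with $1\le k<2m^\ell$. The positive $\theta_p$ sum to at most $\frac\pi4$. Indeed, otherwise a partial sum would lie in $(\frac\pi4,\frac\pi2]$, and the corresponding product of prime powers would contradict the choice of $y$. The negative $\theta_p$ are treated alike, so $\sum|\theta_p|<\infty$.

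Fix such a prime and put $h_k=a(p^k)\psi(p)^k$. Then $h_k$ is a fixed entry of $A^k$, where $A$ is the companion matrix with eigenvalues $\psi(p)\alpha_{j,p}$. This defines $h_k$ for all $k\in\mathbb Z$, and the recurrence gives $h_{-1}=\dots=h_{1-m}=0$ and
\[
h_{-m}=(-1)^{m-1}\big(\psi(p)^m\alpha_{1,p}\cdots\alpha_{m,p}\big)^{-1}.
\]
By Cayley-Hamilton, $\Im(h_k^\ell)$ satisfies the recurrence given by the characteristic polynomial of $A^{\otimes\ell}\oplus\overline A^{\otimes\ell}$. This polynomial has degree $2m^\ell$. Its coefficients are bounded and its constant term is bounded away from zero, uniformly in $p$.

We have $\Im(h_k^\ell)\ll|\theta_p|$ for $0\le k<2m^\ell$. Running the recurrence backwards for $m$ steps gives $\Im(h_{-m}^\ell)\ll|\theta_p|$. Since $|h_{-m}|\asymp1$ and $(\alpha_{1,p}\cdots\alpha_{m,p})^{2k_0}>0$, it follows that $\psi(p)^{2k_0m\ell}=1+O(|\theta_p|)$. Also $(g\psi)(p)^\ell=1+O(|\theta_p|)$. Hence (II) holds with $2k_0m\ell$ in place of $\ell$.
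\end{proof}

We also need products of prescribed primes in short intervals. Fix a smooth $\varphi\geq0$ supported in $(0,1)$ with integral $1$, and write $\mathcal L=\log\log X$. The following is proved in Section~\ref{sec:bounds}.

\begin{proposition}\label{prop:products}
Fix small $\kappa,\epsilon>0$ and fix $B\geq1$. Let $X$ be large, let $\log Q\asymp(\log X)^{3/4}$, and let $\mathcal Q$ be a set of at least $\kappa Q/\log Q$ primes in $(Q,2Q]$. Let $J$ be an integer with $\mathcal L^2\le J\le2\mathcal L^8$. Then there is an $N=X^{1/2-o(1)}$ with the following property.

Let $\mathcal U,\mathcal V$ be disjoint sets of at least $\kappa N/\log N$ primes in $[\kappa N,N]$. Choose $p_1,\dots,p_J\in\mathcal Q$, $u\in\mathcal U$ and $v\in\mathcal V$ uniformly and independently. For $X/B\le x\le X$ and $T=X^{1/2-\epsilon}$, put
\[
n=p_1\cdots p_Juv,\qquad \Omega=\mu^2(n)\,T\varphi\big(T\log(n/x)\big).
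\]
Then $\E\Omega\gg J^{-1/2}$. Moreover $\E\chi(n)\Omega\ll1/\log X$ for every completely multiplicative $\chi$ with $|\chi|\le1$ such that
\[
|\E\chi(p_1)p_1^{it}|\le1-\mathcal L^2/J\qquad\text{for all }|t|\le X^{1/2-\epsilon/2}.
\]
\end{proposition}

\begin{proof}[Proof of Theorem~\ref{thm:sector}]
Let $a(n_*)\in\mathcal S$ and $z_*=g(n_*)$. Fix a small $\eta>0$ and a small $\epsilon<r-\frac12$. It suffices to find $n\in(X,X+2X^{1/2+\epsilon}]$ with $g(n)=z_*+O(\eta)$, where the implied constant is absolute.

By the density hypothesis, there is a $Q$ with $\log Q=(\log X)^{3/4}+O(1)$ such that $\mathcal Q_0=\mathcal P\cap(Q,2Q]$ has $\gg Q/\log Q$ elements. Call $(\ell,t)$ \emph{resonant} if the mean of $g(p)^\ell p^{it}$ over $\mathcal Q_0$ exceeds $1-\mathcal L^{-6}$ in absolute value. Choose a real-valued trigonometric polynomial $\Phi(z)=\sum_{|\ell|\le\ell_0}\gamma_\ell z^\ell$ on the unit circle, with $\gamma_0>0$ and with $\Phi(z)\le0$ for $|z-z_*|>\eta$.

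Suppose first that no pair with $1\le\ell\le\ell_0$ and $|t|\le X^{1/2-\epsilon/2}$ is resonant. Apply Proposition~\ref{prop:products} with $\mathcal Q=\mathcal Q_0$, $J=\lceil\mathcal L^8\rceil$, $x=X$, sets $\mathcal U,\mathcal V\subset\mathcal P$, and $\chi(p)=g(p)^\ell$. Negative $\ell$ are covered by conjugation. We obtain
\[
\E\Phi(g(n))\Omega=\gamma_0\E\Omega+O(1/\log X)>0,
\]
which supplies the required $n$.

Suppose instead that there is such a resonant pair $(\ell,t)$. If alternative (II) of Lemma~\ref{lem:dichotomy} holds, replace it by the pair $(\ell,0)$ with $\ell$ as in (II), which is resonant for large $X$. Put $\tau=t/\ell$. For some $z$ on the unit circle, the mean of $|g(p)^\ell p^{it}-z|^2$ over $\mathcal Q_0$ is at most $2\mathcal L^{-6}$. So there is a subset $\mathcal Q$, with $|\mathcal Q|\geq|\mathcal Q_0|/(2\ell)$, on which $g(p)p^{i\tau}$ is constant up to $O(\mathcal L^{-3})$.

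Apply Proposition~\ref{prop:products} to this set, with $J=\lceil\mathcal L^2\rceil$ and with $\epsilon/4$ in place of $\epsilon$. By the pigeonhole principle we may take $\mathcal U,\mathcal V\subset\mathcal P$ on which $g(p)p^{i\tau}$ lies in an arc of length $\eta$. For any fixed $B$ and each $b\le B$, the choice $x=X/b$ gives a squarefree $n_b$, with all prime factors in $\mathcal P$ and above $Q$, such that
\[
X<bn_b<Xe^{1/T},\qquad g(n_b)n_b^{i\tau}=g(n_1)n_1^{i\tau}+O(\eta).
\]
Here $T=X^{1/2-\epsilon/4}$, so that $\tau/T\to0$. Therefore
\begin{equation}\label{eq:phase}
g(bn_b)=g(n_1)\,g(b)b^{i\tau}+O(\eta).
\end{equation}

If (I) holds, we take $B$ from (I) and choose $b$ to make the right side $z_*+O(\eta)$. If (II) holds, then $\tau=0$, and $g(n_1)$ is within $o(1)$ of the group $\mathcal G(1)$ because $n_1$ has no prime factor up to $Q$. Every point of $z_*\mathcal G(1)$ is a limit of values $g(n_*n)$. By compactness, there is a fixed $B$ such that all these points are within $\eta$ of values $g(b)$ with $b\le B$. So we may choose $g(b)=z_*g(n_1)^{-1}+O(\eta)$ in~\eqref{eq:phase}.
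\end{proof}

\section{Individual Coefficients of $\GL(m)$ Cusp Forms}\label{sec:glm}

Let $\pi$ be a cuspidal automorphic representation of $\GL_m(\mathbb A_{\mathbb Q})$, with $m\geq2$ and with central character of finite order. Let $A(n)$ be the coefficients of $L(s,\pi)$. Fix a real $\phi$ for which
\[
A_\phi(n)=\Re\big(e^{i\phi}A(n)\big)
\]
is not identically zero. This covers $\Re A(n)$, and also $\Im A(n)$ when some coefficient is not real.

We begin with what the functional equation gives by itself. The self-dual case is due to Lau, Liu, and Wu~\cite{LLW}, and the method is classical. We include the argument in order to cover complex coefficients.

\begin{proposition}\label{prop:voronoi}
There is a constant $C$ such that $A_\phi(n)$ changes sign in $(X,X+CX^{1-1/m}]$ for all large $X$.
\end{proposition}

\begin{proof}
Let $q$ be the conductor and put $\tau_n=2\pi(n/q)^{1/m}$. Take an even, smooth, compactly supported $\varphi_0\geq0$ such that $V(\tau)=\int\varphi_0(v)e^{im\tau v}dv$ vanishes at no $\tau_n$. A generic dilate of any nonzero such function will do, since $V$ is entire. Let $S(u)=\sum_nA(n)\varphi_0(n^{1/m}-u)$. At $s=-1+iu\tau$, the Mellin transform of the weight is $mu^{ms-1}V_u(\tau)$, where
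\[
V_u(\tau)=\int\varphi_0(v)(1+v/u)^{-m-1+imu\tau}dv.
\]
As $u\to\infty$, we have $V_u\to V$ in the Schwartz space.

Write the functional equation as $L(s,\pi)=\gamma(s)L(1-s,\widetilde\pi)$. As the central character has finite order, Stirling's formula gives, for $\pm t>0$,
\[
\gamma(-1+it)=\varepsilon_\pm\big(q|t/2\pi|^m\big)^{3/2-it}e^{imt}+O\big((1+|t|)^{3m/2-1}\big),\qquad|\varepsilon_\pm|=1.
\]
Mellin inversion on the line $\Re s=-1$ shows that, up to an error $O(u^{m/2-1})$, $S(u)$ is a positive constant times
\[
u^{m/2}\sum_{n\geq1}\frac{\overline{A(n)}}{n^2}\sum_\pm\varepsilon_\pm\int_0^\infty\tau^{3m/2}V_u(\pm\tau)e^{\pm imu\tau\log(e\tau_n/\tau)}d\tau.
\]
The second derivative test on dyadic intervals bounds each integral by $O(u^{-1/2})$, uniformly in $n$. Stationary phase at $\tau=\tau_n$ and dominated convergence now give $u^{(1-m)/2}S(u)=\Psi(u)+o(1)$, with the absolutely convergent series
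\[
\Psi(u)=\sum_{n\geq1}\rho_nV(\tau_n)\overline{A(n)}\big(\varepsilon'_+e^{im\tau_nu}+\varepsilon'_-e^{-im\tau_nu}\big),\qquad\rho_n>0,\quad|\varepsilon'_\pm|=1.
\]

Suppose that $\Re(e^{i\phi}\Psi)$ vanishes identically. Then
\[
e^{i\phi}\varepsilon'_+\overline{A(n)}+e^{-i\phi}\overline{\varepsilon'_-}A(n)=0
\]
for all $n$, and comparison with $n=1$ shows that every $A(n)$ is real. So $S$ is real, and the nonzero almost periodic function $\Psi$ is real as well. This forces $\cos\phi=0$ and $A_\phi=0$, contrary to assumption.

Thus $\Re(e^{i\phi}\Psi)$ is a nonzero, uniformly almost periodic function of mean zero. For some $c>0$, it takes values above $c$ and below $-c$ in every interval of some fixed length. As $\varphi_0\geq0$, the proposition follows.
\end{proof}

In particular, each of the half-planes $\pm\Re(e^{i\phi}z)>0$ contains a coefficient. Theorem~\ref{thm:sector} then shortens the interval.

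\begin{theorem}\label{thm:glm}
Suppose that one of the following holds:
\begin{enumerate}
\item $\pi$ satisfies the Ramanujan-Petersson conjecture at the unramified primes;
\item $m=3$ and $\pi$ is self-dual;
\item $A(p)\ne0$ on a set of primes of positive lower density, and either $m=3$ or $\pi$ is self-dual.
\end{enumerate}
Let $r>\frac12$. Then $A_\phi(n)$ changes sign in $(X,X+X^r]$ for all large $X$. More generally, the conclusion of Theorem~\ref{thm:sector} holds for $\{A(n)\}_{n\in\mathbb N}$.
\end{theorem}

\begin{proof}
We verify the hypotheses of Theorem~\ref{thm:sector}, using only unramified primes. The product of the Satake parameters $\alpha_{j,p}$ is a root of unity of bounded order, and $A(n)$ is real when $\pi$ is self-dual. The function $L(s,\pi\times\widetilde\pi)$ has a simple pole at $s=1$, and has no other pole and no zero on $\Re s=1$~\cite{Sh}. The Wiener-Ikehara theorem therefore gives
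\begin{equation}\label{eq:pnt}
\sum_{p^k\le y}\Big|\sum_j\alpha_{j,p}^k\Big|^2\log p\sim y.
\end{equation}

In case (1) the terms with $k\geq2$ are negligible and $|A(p)|\le m$. So $A(p)\neq0$ on a set of lower density at least $m^{-2}$.

In case (2) we use a fourth moment, as in~\cite{J}. By~\cite{Ram}, $\pi$ is the adjoint lift of a cuspidal representation $\pi'$ of $\GL(2)$, up to a twist of order at most two. The Kim-Sarnak bound~\cite{Kim} gives $|\alpha_{j,p}|\le p^{7/32}$, so the terms with $k\geq2$ in~\eqref{eq:pnt} are again negligible. Moreover $A(p)^2-1$ is the sum of the $p$th coefficients of the adjoint lift and of a twist of $\Sym^4\pi'$. The latter is an isobaric sum of unitary cuspidal representations~\cite{Kim,KSh}. Applying~\eqref{eq:pnt} to the constituents gives $\sum_{p\le y}A(p)^4\log p\ll y$. Cauchy-Schwarz now gives a positive lower density of primes with $A(p)\ne0$.

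In case (3) only $m=3$ needs an argument. By~\eqref{eq:pnt}, the primes with $|A(p)|>C$ have upper density at most $C^{-2}$, and we discard them for a large $C$. The Satake parameters are the roots of $z^3-A(p)z^2+\chi(p)\overline{A(p)}z-\chi(p)$, where $\chi$ is the central character. At the remaining primes they and their inverses are therefore bounded.
\end{proof}

For non-self-dual Maass forms on $\SL_3(\mathbb Z)$ we cannot verify the density condition in (3). Our unconditional exponent for these forms is the $\frac23$ of Proposition~\ref{prop:voronoi}.

\section{Coefficients of Symmetric Powers and Abelian Varieties}\label{sec:sym}

We turn to $L$-functions for which Theorem~\ref{thm:main} applies unconditionally. In both proofs we delete the Euler factors at the ramified primes, so the sign changes occur among integers coprime to the conductor.

\begin{theorem}\label{thm:sym}
Let $f$ be a holomorphic newform of even weight, any level and trivial nebentypus, without complex multiplication. Let $j\geq1$, and suppose that $r>\frac{27}{55}$, or that $j$ is even and $r>\frac5{11}$. Then the coefficients of $L(s,\Sym^jf)$ change sign in $(X,X+X^r]$ for all large $X$.
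\end{theorem}

\begin{proof}
Write the normalized Hecke eigenvalues at unramified primes as $\lambda(p^\nu)=\sin((\nu+1)\theta_p)/\sin\theta_p$. The coefficients of $L(s,\Sym^jf)$ are the Gaussian binomial coefficients
\begin{equation}\label{eq:gauss}
a(p^\nu)=\prod_{i=1}^j\frac{\lambda(p^{\nu+i-1})}{\lambda(p^{i-1})},
\end{equation}
interpreted by continuity in $\theta_p$. In particular
\[
a(p)=\lambda(p^j),\qquad a(p^2)=\frac{\sin((j+1)\theta_p)\sin((j+2)\theta_p)}{\sin\theta_p\sin2\theta_p}.
\]

By Serre's method, in the form of~\cite[Lemma 2.3]{KRW}, the number of $p\le y$ with $\lambda(p^j)=0$ is $O(y(\log y)^{-1-\delta})$ for any $\delta<\frac12$. This gives hypothesis (1) of Theorem~\ref{thm:main}. By the Sato-Tate theorem~\cite{BGHT}, some odd unramified prime satisfies $\frac\pi{j+2}<\theta_p<\frac\pi{j+1}$. For this prime $a(p)>0>a(p^2)$, and we take $d_1=d_2=p$.

Now let $j$ be even. By~\cite[Lemma 2.2]{KRW}, for all but finitely many $p$, either $\lambda(p)=0$ or $\lambda(p^\nu)\ne0$ for every $\nu$. In the second case~\eqref{eq:gauss} shows that no $a(p^\nu)$ vanishes. In the first case
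\[
\sum_{\nu\geq0}a(p^\nu)z^\nu=\big(1+(-1)^{j/2}z\big)(1-z^2)^{-j/2-1},
\]
and again no coefficient vanishes. So the last part of Theorem~\ref{thm:main} applies.
\end{proof}

\begin{theorem}\label{thm:abelian}
Let $\mathcal A$ be an abelian variety over $\mathbb Q$ of dimension $d\geq1$. Suppose that $r>\frac12$, or that $\operatorname{End}_{\overline{\mathbb Q}}\mathcal A=\mathbb Z$ and $r>\frac{27}{55}$. Then the coefficients of $L(s,\mathcal A)$ change sign in $(X,X+X^r]$ for all large $X$.
\end{theorem}

\begin{proof}
Fix a prime $\ell>2d$. By the Chebotarev density theorem, the odd primes $p\neq\ell$ of good reduction that split completely in $\mathbb Q(\mathcal A[\ell])$ have positive density. For such $p$, Frobenius acts on the $\ell$-adic Tate module as the identity modulo $\ell$. Hence $a(p)\equiv2d\pmod\ell$, and so $a(p)\ne0$.

Fix one such $p$. The eigenvalues of Frobenius are congruent to $1$ modulo $\ell$, so no quotient of two distinct eigenvalues is a root of unity. By the Skolem-Mahler-Lech theorem, only finitely many $a(p^\nu)$ vanish. No eigenvalue is real, since otherwise $\sqrt p$ and its conjugate $-\sqrt p$ would both occur. The Euler factor thus has no real pole. By Pringsheim's theorem, the sequence $(\operatorname{sgn}a(p))^\nu a(p^\nu)$ is not eventually of one sign. It follows that $a(p)a(p^\nu)a(p^{\nu+1})<0$ for some $\nu$. In particular some coefficient is negative, and Theorem~\ref{thm:sector} gives the first claim.

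Suppose that $\operatorname{End}_{\overline{\mathbb Q}}\mathcal A=\mathbb Z$, and let $G$ be the $\ell$-adic Galois image. By Faltings~\cite{F}, every open subgroup of $G$ spans the full matrix algebra. The trace therefore vanishes identically on no coset of an open subgroup, and its zero set is a conjugation-invariant analytic subset of $G$ of smaller dimension. By~\cite[Th\'eor\`eme 10]{Se}, the number of $p\le y$ with Frobenius in such a set is $O(y(\log y)^{-1-\delta})$ for some $\delta>0$. Now apply Theorem~\ref{thm:main} with $d_1=p$ and $d_2=p^\nu$.
\end{proof}

\section{Analytic Bounds}\label{sec:bounds}

It remains to prove the two propositions used in Section~\ref{sec:criteria}.

\begin{proof}[Proof of Proposition~\ref{prop:second}]
Put $L=K/D=X^{2/55-\epsilon}$. Then $Z=|\mathcal C|UL^{-3}$, and for large $X$ we have
\begin{equation}\label{eq:ranges}
L^3=K^2X^{-3\epsilon},\qquad L^{13}\le U,\qquad K^3\le L^5,\qquad 2L<K\le L^2.
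\end{equation}
The first two relations are the source of the exponent $\frac{27}{55}$.

We use only Lemma~\ref{lem:config}, whose estimates are symmetric in $\mathbf u$ and $\mathbf v$. So we may suppose that the chosen entry is $z=u_i\asymp U$. Let $j,l$ be the other two indices. By~\eqref{eq:close},
\[
u_j=\frac{zc_j}{c_i}+O\Big(\frac1L\Big),\qquad v_l=\frac X{c_jz}+O\Big(\frac1L\Big),\qquad v_j=\frac X{c_lz}+O\Big(\frac1L\Big).
\]
Thus $\mathbf c$ and $z$ determine the configuration, which can exist only if $\|zc_j/c_i\|$, $\|X/(c_jz)\|$ and $\|X/(c_lz)\|$ are all $O(1/L)$. Majorize each of these three conditions by a multiple of a Fej\'er kernel, of degree less than $L$ and with coefficients $O(1/L)$. Expanding the square gives
\begin{equation}\label{eq:expand}
\sum_z\nu(z)^2\ll L^{-6}\sum_{\mathbf c,\mathbf c'\in\mathcal C}\ \sum_{\mathbf t,\mathbf t'}\Big|\sum_{z\asymp U}e\Big(\theta z+\frac{\lambda X}z\Big)\Big|.
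\end{equation}
Here $z$ runs over a fixed interval, $\mathbf t,\mathbf t'\in\mathbb Z^3$ have entries of absolute value less than $L$, and
\[
\theta=\frac{t_ic_j}{c_i}+\frac{t_i'c_j'}{c_i'},\qquad\lambda=\frac{t_j}{c_j}+\frac{t_l}{c_l}+\frac{t_j'}{c_j'}+\frac{t_l'}{c_l'}.
\]
We must bound~\eqref{eq:expand} by $O(|\mathcal C|^2UL^{-6})$.

First consider $\lambda\ne0$, so that $K^{-4}\ll|\lambda|\ll L/K$. The phase has second derivative of size $|\lambda|K/U$. By~\eqref{eq:vdc}, the inner sum is
\[
\ll(UL)^{1/2}+\big(U/(K|\lambda|)\big)^{1/2}.
\]
Fix every variable except $t_j,t_l$. As $(c_j,c_l)=1$ and $2L<K$, different pairs $(t_j,t_l)$ give values of $\lambda$ at least $(2K)^{-2}$ apart. So $O(1)$ pairs have $|\lambda|<K^{-2}$. Also $O(L)$ pairs have $|\lambda|<K^{-1}$. The sum over $t_j,t_l$ is therefore
\[
\ll U^{1/2}\big(L^{5/2}+K^{3/2}+LK^{1/2}\big)\ll L^2(UL)^{1/2}.
\]
These terms contribute $O(|\mathcal C|^2(UL)^{1/2})$ to~\eqref{eq:expand}, which is acceptable because $L^{13}\le U$.

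If $\lambda=0$ and $\theta\notin\mathbb Z$, the inner sum is $\ll\|\theta\|^{-1}\ll K^2\le(UL)^{1/2}$. This is again acceptable.

Finally suppose that $\lambda=0$ and $\theta\in\mathbb Z$. The inner sum is $O(U)$, so we need to show that there are $O(|\mathcal C|^2)$ such terms. Put $\Pi'=c_1'c_2'c_3'$. Multiplying $\theta$ and $\lambda$ by $\Pi'$, and using that the entries of $\mathbf c$ are pairwise coprime, we find that $c_s\mid t_s\Pi'$ for $s=1,2,3$. Moreover $\mathbf t$ determines each $t_s'$ modulo $c_s'$, and hence determines $\mathbf t'$. So for given $\mathbf c,\mathbf c'$ the number of terms is
\[
\ll\prod_{s=1}^3\Big(1+\frac LK\gcd(c_s,\Pi')\Big).
\]
Expand this product and sum over $\mathbf c$. Any two entries determine $\mathbf c$, and $\sum_{c\le2K}\gcd(c,\Pi')\ll KX^{\epsilon/2}$. In the term containing all three greatest common divisors, bound one of them by $2K$. The result is
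\[
\ll|\mathcal C|+X^\epsilon(LK+L^2+L^3)\ll|\mathcal C|,
\]
by~\eqref{eq:ranges} and the lower bound for $|\mathcal C|$. Summing over $\mathbf c'$ completes the proof.
\end{proof}

The last proof follows a scheme from the study of smooth numbers in short intervals, which goes back to Balog~\cite{B}; see also~\cite{So,MR}. Two long factors are estimated in mean square, and the short factors supply the saving.

\begin{proof}[Proof of Proposition~\ref{prop:products}]
The random variable $S=\log(p_1\cdots p_J)$ has variance at most $J$. By Chebyshev's inequality and averaging, there is an $s_0=O(J\log Q)$ with
\begin{equation}\label{eq:popular}
\E\varphi(S-s_0)\gg J^{-1/2}.
\end{equation}
We take $N=(Xe^{-s_0})^{1/2}=X^{1/2-o(1)}$.

Put $F(t)=\E\chi(p_1)p_1^{it}$, $G(t)=\E\chi(uv)(uv)^{it}$ and $\widehat\varphi(t)=\int\varphi(s)e^{-ist}ds$. Fourier inversion gives
\begin{equation}\label{eq:fourier}
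\E\chi(n)T\varphi\big(T\log(n/x)\big)=\frac1{2\pi}\int_{\mathbb R}\widehat\varphi(t/T)x^{-it}F(t)^JG(t)\,dt.
\end{equation}
By Cauchy-Schwarz and the mean value theorem for Dirichlet polynomials~\cite[Theorem 9.1]{IK}, the integral of $|G|$ over any interval of length $T$ is $\ll(T+N)(|\mathcal U||\mathcal V|)^{-1/2}\ll\log X$. Hence
\begin{equation}\label{eq:mvt}
\int_{\mathbb R}|\widehat\varphi(t/T)G(t)|\,dt\ll\log X.
\end{equation}

In particular, for fixed $p_1,\dots,p_J$, the mean of $T\varphi(T\log(n/x))$ over $u,v$ is $O(\log X)$. The integer $n$ is squarefree unless two of the $p_i$ coincide, which has probability at most $J^2/|\mathcal Q|$. So~\eqref{eq:fourier} equals $\E\chi(n)\Omega+O(1/\log X)$.

Under the stated hypothesis on $\chi$, we have $|F(t)|^J\le e^{-\mathcal L^2}$ for $|t|\le TX^{\epsilon/2}$. Beyond this range the rapid decay of $\widehat\varphi$ makes the integral negligible. The second assertion now follows from~\eqref{eq:mvt}.

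For the first assertion take $\chi=1$. We claim that, for some $c=c(\kappa)>0$,
\begin{equation}\label{eq:gap}
|F(t)|\le1-c\min(1,t^2)\qquad(|t|\le X).
\end{equation}
It is enough to show, for a small $c_1=c_1(\kappa)$ and $t\neq0$, that any arc of length $c_1\min(1,|t|)$ contains $p^{it}$ for at most $\frac12|\mathcal Q|$ primes in $(Q,2Q]$. Since $\log Q\asymp(\log X)^{3/4}$, the Vinogradov-Korobov zero-free region~\cite[Chapter 8]{IK} gives
\[
\sum_{Q<p\le2Q}p^{it}\ll\frac Q{\log Q}\Big(\frac1{1+|t|}+\frac1{\log Q}\Big)\qquad(|t|\le X^2).
\]
With the Erd\H os-Tur\'an inequality, this settles the range $t_0\le|t|\le X$ for a large $t_0=t_0(\kappa)$. For $|t|<t_0$, the arc confines $\log p$ to $O(1+t_0)$ intervals of length at most $c_1$, and the prime number theorem applies. This proves~\eqref{eq:gap}.

By the choice of $N$ we have $\log(uv/x)=-s_0+O(1)$. So for $|t|\le1$,
\[
\widehat\varphi(t/T)x^{-it}G(t)=\widehat\varphi(t)e^{-its_0}+O(|t|).
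\]
We compare~\eqref{eq:fourier} with
\[
\E\varphi(S-s_0)=\frac1{2\pi}\int_{\mathbb R}\widehat\varphi(t)e^{-its_0}F(t)^Jdt.
\]
By~\eqref{eq:mvt} and~\eqref{eq:gap}, the two differ by
\[
\ll\int_{-1}^1|t|e^{-cJt^2}dt+e^{-cJ}\log X+X^{-1}\ll J^{-1}.
\]
Together with~\eqref{eq:popular}, this gives $\E\Omega\gg J^{-1/2}$.
\end{proof}

\end{document}
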